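\documentclass[11pt,a4paper]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large\bf \emph{WeSS}: Near-Optimal Distributed Scheduling of Quantum Circuits\\[2pt]
under Noise and Time Limits in Polynomial Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Circuit cutting lets a quantum computation be shared among several noisy devices, each available for a limited time. The NoTaDS scheduler places every subcircuit on one device by solving an NP-hard integer linear program (ILP) for a proxy of the fidelity. We propose a scheduler that divides the shots of each subcircuit among the devices by convex programming, and runs in polynomial time for any number of subcircuits and devices. Under stochastic noise, its first version attains, to any desired accuracy, at least the worst-case fidelity of every ILP schedule, and can exceed it by an exponential factor. Its second version also chooses the numbers of shots. By duality, the same convex program then bounds from below the worst-case error of \emph{every} adaptive black-box protocol for an expectation value, provided that one subcircuit can reach all the others. The scheduler meets this bound within a factor that depends only on the number of cuts at a single subcircuit. For product observables on trees of single-wire cuts, the factor is $15$. For trees with $K$ cuts of dimension $d$, our analysis lowers the best known shot count for error $\epsilon$ from $\tilde O(d^3K^3/\epsilon^2)$ to $O(d^2K^2/\epsilon^2+d^3K^2)$, and shows that $K^2/\epsilon^2$ is optimal.
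\end{abstract}

\section{Introduction}\label{sec:intro}

Present quantum processors are small, noisy and shared among many users. Circuit cutting \cite{peng,cutqc} eases the first two difficulties by replacing a circuit with smaller subcircuits whose results are combined classically. It also creates a scheduling problem, since the subcircuits compete for time on the best devices.

In \cite{notads}, Bhoumik, Majumdar, Saha and Sur-Kolay posed this problem and proposed the scheduler NoTaDS. It is an ILP that assigns each subcircuit to one device and minimizes a weighted sum of noise scores under a time limit for each device. They gave a polynomial time method for the case in which a device takes at most one subcircuit. They also found that scattering the instances of a subcircuit over devices lowered the fidelity by about $9\%$, and left open whether this can be done better.

Later schedulers account for queues, predicted fidelities and the choice of cuts \cite{qurator,fulginiti,howe}. Dividing shots among devices is due to Bisicchia et al.\ \cite{shotwise}, and Cut\&Shoot \cite{cutshoot} applies it to subcircuits through chosen policies. Q-STEP \cite{qstep} divides shots by a load-balancing heuristic. Shot allocations that reduce the variance appear in \cite{shotqc,kulkarni}, and \cite{tsymbalista} weighs forecast bias against variance under one time budget. To our knowledge, none of these schedulers is proved to come close to the least error attainable with a given set of noisy devices.

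A separate line of work counts shots in the absence of noise. The bound of Peng et al.\ \cite{peng} depends on the graph of the cuts. That of Nakamura et al.\ \cite{nakamura}, on which Q-STEP relies, charges each subcircuit a factor even for cuts that do not touch it. Chen et al.\ \cite{chen} estimate each subcircuit by classical shadows. For trees with $K$ cuts of dimension $d$, Harada et al.\ \cite{harada} learn effective observables from the leaves upward and use $\tilde O(d^3K^3/\epsilon^2)$ shots.

\textit{Motivation:} A user cares about the error of the reconstructed result. This error has a bias, which grows when noisy devices are used, and a statistical part, which grows when they are left idle. We ask how small it can be made within the time limits, and whether a schedule that achieves this can be found efficiently.

\textit{Main contribution:} We propose the Weighted Shot Scheduler (\emph{WeSS}) and prove the following.
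\begin{enumerate}
\item For prescribed numbers of shots, a polynomial time scheduler matches or exceeds the worst-case fidelity of every ILP schedule, to any desired accuracy (Theorem~\ref{thm:fidelity}).
\item When the numbers of shots are free, a second-order cone program yields a schedule whose error is at most twice its objective value (Theorem~\ref{thm:upper}).
\item If one subcircuit reaches all the others, the dual program yields two circuits that no protocol can tell apart reliably (Theorem~\ref{thm:lower}). Hence \emph{WeSS} is optimal within a factor independent of the numbers of subcircuits and devices, the noise and the time limits.
\item For product observables on trees, the factor is also independent of the branching, and equals $15$ for single-wire cuts (Theorem~\ref{thm:tree}). The bound of \cite{harada} improves from cubic to quadratic in $K$, which is optimal (Corollary~\ref{cor:shots}).
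\end{enumerate}
All results are analytical, and we report no experiments.

Section~\ref{sec:background} fixes the models of cutting and noise, and Section~\ref{sec:problem} states the problem. Section~\ref{sec:framework} describes the scheduler and Section~\ref{sec:results} proves its guarantees. Section~\ref{sec:tree} treats trees, and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

\subsection{Circuit cutting}

A \emph{cut pattern} consists of a set $C$ of $n$ subcircuits and a list of $k$ cut wires in time order, each leading from one subcircuit to another. Directed cycles are allowed. Subcircuit $i$ has $a_i$ incoming and $b_i$ outgoing wires. We put $\eta_i=4^{a_i}3^{b_i}$, which is its number of instances in \cite{cutqc,notads}, and $\eta_{\max}=\max_i\eta_i$.

A \emph{realization} of subcircuit $i$ is any quantum process with a private memory that receives and emits its wires in the listed order, and finally outputs a bit string $x_i$. A mixture of realizations is a realization. When all its inputs are supplied in advance, a realization acts as an instrument $\Lambda_i=(\Lambda_i^{x_i})_{x_i}$ from $a_i$ qubits to $b_i$ qubits. Expanding each cut wire in the Pauli basis \cite{peng} gives the output distribution of the joined circuit:
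\begin{equation}\label{eq:cut}
p(x)=2^{-k}\sum_{P\in\{I,X,Y,Z\}^k}\ \prod_{i\in C}\tr\!\big[P_{\mathrm{out}(i)}\,\Lambda_i^{x_i}(P_{\mathrm{in}(i)})\big].
\end{equation}
Here $P_{\mathrm{in}(i)}$ and $P_{\mathrm{out}(i)}$ are the tensor products over the incoming and outgoing wires of $i$.

An \emph{observable} is a function $g(x)\in[-1,1]$. We write $T(\Lambda_1,\dots,\Lambda_n)=\sum_xg(x)p(x)$. By Eq.~\eqref{eq:cut}, $p$ and $T$ are linear in each argument and are defined for arbitrary linear maps. From now on $\Lambda_i$, $p$ and $\mu=T(\Lambda_1,\dots,\Lambda_n)$ refer to the ideal circuit. The fidelity of a distribution $p'$ is $\big(\sum_x\sqrt{p(x)p'(x)}\big)^2$.

\subsection{Circuit placement and noise scores}

Let $H$ be a set of $m$ devices, and let $H_i\ne\emptyset$ be those that can hold subcircuit $i$. For $j\in H_i$, a placement tool supplies a layout, the duration $t_{ij}>0$ of one shot, and a score $Q_{ij}\in[0,1)$. We assume that device $j$ executes
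\begin{equation}\label{eq:noise}
\Lambda_{ij}=(1-Q_{ij})\,\Lambda_i+Q_{ij}\,\Gamma_{ij},
\end{equation}
where $\Gamma_{ij}$ is an arbitrary unknown realization. This holds whenever the operations $o$ of the subcircuit fail independently with probabilities $e_o$ and $Q_{ij}\ge1-\prod_o(1-e_o)$. The right side is the form of the default \emph{mapomatic} score \cite{mapomatic}, the tool used in \cite{notads}.

Different shots are independent. Errors of preparation and measurement at the cuts are included in $\Lambda_{ij}$, and are assumed not to depend on the chosen state or basis.

\section{Hardware Schedule for Shots}\label{sec:problem}

Device $j$ is available for time $\tau_j$. Suppose that subcircuit $i$ is to receive $S_i$ shots over all its instances. The ILP of \cite{notads} minimizes $\sum_{i,j}X_{ij}Q_{ij}A_i$, where $A_i$ is a normalized circuit area, subject to
\begin{equation}\label{eq:ilp}
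\sum_{j\in H_i}X_{ij}=1,\qquad \sum_iS_it_{ij}X_{ij}\le\tau_j,\qquad X_{ij}\in\{0,1\}.
\end{equation}
With identical devices, deciding whether \eqref{eq:ilp} is feasible is bin packing, so it is strongly NP-hard \cite{gj}.

Assigning instances separately can amplify the noise. Suppose a wire carries $\ket-$ into a subcircuit that should always output $0$. One device flips this bit with probability $q$, and another is perfect. The scheme of \cite{cutqc} uses the identity
\[
\ket-\!\bra-=\ket0\!\bra0+\ket1\!\bra1-\ket+\!\bra+ .
\]
If only the instances $\ket0$ and $\ket1$ run on the noisy device, the reconstructed probability of a wrong output is $2q$. Running every instance there would have given $q$. We avoid this effect by giving all instances of a subcircuit the \emph{same mixture} of devices.

We compare our scheduler with a much larger class of methods than assignments.

\begin{definition}\label{def:problem}
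A \emph{protocol} is given the cut pattern, $g$, and all $Q_{ij},t_{ij},\tau_j$. It has black-box access to the $\Lambda_{ij}$. In each shot it chooses a pair $(i,j)$ and any experiment with finitely many outcomes that uses $\Lambda_{ij}$ once, at a cost of $t_{ij}$ on device $j$. Noiseless ancillas are allowed. The choices may be random and may depend on all earlier outcomes, but only classical information is kept between shots. The total cost on device $j$ must never exceed $\tau_j$. The protocol ends with an estimate $\hat\mu$.

Its \emph{error} is the supremum of $\sqrt{\E(\hat\mu-\mu)^2}$ over all observables, all circuits with the given pattern, and all noise obeying \eqref{eq:noise}. The infimum of the error over all protocols is denoted by $R^*$.
\end{definition}

Throughout, we assume that each device has time for two shots of every subcircuit it can hold:
\begin{equation}\label{eq:alpha}
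\alpha:=\max_j\frac1{\tau_j}\sum_{i:\,j\in H_i}t_{ij}\le\frac12 .
\end{equation}
In the setting of \cite{notads} every device can take any one whole subcircuit, so $\alpha\le\sum_i1/S_i$. This is small when subcircuits receive thousands of shots. A fixed set-up time for each pair $(i,j)$ can be accommodated by adding it to $t_{ij}$ in \eqref{eq:alpha}.

\section{Proposed framework}\label{sec:framework}

\emph{WeSS} first solves a convex program for the weight of each device in each subcircuit. It then converts the weights into numbers of shots, runs the shots, and forms weighted averages. We describe the last step first, since it determines the program.

\subsection{Weighted reconstruction}\label{subsec:rec}

A \emph{schedule} consists of weights $w_{ij}\ge0$ with $\sum_{j\in H_i}w_{ij}=1$, and integers $N_{ij}$ that are positive whenever $w_{ij}>0$. Pairs of weight zero are omitted from all sums. Define
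\[
F(w)=\prod_i\sum_jw_{ij}(1-Q_{ij}),\qquad B(w)=\sum_{i,j}w_{ij}Q_{ij},\qquad v_i=\sum_j\frac{w_{ij}^2}{N_{ij}} .
\]
The number $1/v_i$ is the effective number of shots of subcircuit $i$. For an ILP schedule it equals $S_i$.

Subcircuit $i$ is run $N_{ij}$ times on device $j$. In each shot, every incoming wire $e$ is prepared in a state $s_e$ drawn uniformly from the six Pauli eigenprojectors. Every outgoing wire $e$ is measured in a uniformly random Pauli basis, giving a projector $r_e$. If the output string is $x_i$, we record the \emph{snapshot} $Z=(Z^y)_y$, where
\begin{equation}\label{eq:snap}
Z^y(\rho)=\mathbf 1[y=x_i]\ \tr\Big[\rho\bigotimes_{e\in\mathrm{in}(i)}(6s_e-2I)\Big]\ \bigotimes_{e\in\mathrm{out}(i)}(3r_e-I).
\end{equation}
This is a classical shadow \cite{hkp} of the subcircuit, in the spirit of \cite{chen}. For one qubit, $3r-I$ has mean equal to the measured state, and $\E_s\big[\tr[\rho(6s-2I)]\,s\big]=\rho$. Taking tensor products gives $\E Z=\Lambda_{ij}$.

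Let $Z_{ijl}$ be the $l$-th snapshot of $i$ on $j$, and set
\[
\hat\Lambda_i=\sum_j\frac{w_{ij}}{N_{ij}}\sum_{l=1}^{N_{ij}}Z_{ijl},\qquad \bar\Lambda_i=\E\hat\Lambda_i=\sum_jw_{ij}\Lambda_{ij}.
\]
Substituting the $\hat\Lambda_i$ into Eq.~\eqref{eq:cut} gives estimates $\hat p$ and $\hat\mu$, with means $\bar p$ and $\bar\mu$.

\begin{lemma}\label{lem:bias}
The mean $\bar p$ is a probability distribution of fidelity at least $F(w)$. For every cut pattern there are a circuit and a noise for which equality holds for all $w$. Moreover, $|\bar\mu-\mu|\le2B(w)$.
\end{lemma}

\begin{proof}
By independence and multilinearity, $\bar p$ is the output distribution of the realizations $\bar\Lambda_i$. Each $\bar\Lambda_i$ is a mixture that gives weight $f_i=\sum_jw_{ij}(1-Q_{ij})$ to $\Lambda_i$. Hence $\bar p=Fp+(1-F)p'$ for some distribution $p'$, where $F=\prod_if_i$. It follows that $\sum_x\sqrt{p(x)\bar p(x)}\ge\sqrt F$ and that
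\[
|\bar\mu-\mu|\le2(1-F)\le2\sum_i(1-f_i)=2B .
\]
For equality in the fidelity, let every $\Lambda_i$ output the bit $0$ and every $\Gamma_{ij}$ the bit $1$.
\end{proof}

\begin{lemma}\label{lem:var}
For every cut pattern and every observable, $\Var\hat\mu\le\prod_i(1+\eta_i^2v_i)-1$.
\end{lemma}

\begin{proof}
For $U\subseteq C$, let $T_U(Z)$ be the value of $T$ with one snapshot in each position $i\in U$ and $\bar\Lambda_i$ in the other positions. We first show that
\begin{equation}\label{eq:range}
|T_U(Z)|\le\prod_{i\in U}\eta_i .
\end{equation}
Since $6s-2I=4s-2(I-s)$, an incoming factor of \eqref{eq:snap} amounts to measuring the wire and recording a multiplier $4$ or $-2$. Since $3r-I=2r-(I-r)$, an outgoing factor amounts to emitting $r$ with probability $2/3$ and multiplier $3$, or $I-r$ with probability $1/3$ and multiplier $-3$. These actions concern separate wires, so they can be performed in the listed time order. Thus $T_U(Z)$ is the mean, in a physical circuit, of $g$ times all the multipliers. This proves \eqref{eq:range}.

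Now write $\hat\Lambda_i=\bar\Lambda_i+\sum_{j,l}(w_{ij}/N_{ij})(Z_{ijl}-\E Z_{ijl})$ and expand, as in Hoeffding's decomposition \cite{hoeffding}:
\[
\hat\mu-\bar\mu=\sum_{U\ne\emptyset}\ \sum_{(j_i,l_i)_{i\in U}}\Big(\prod_{i\in U}\frac{w_{ij_i}}{N_{ij_i}}\Big)\Big(\prod_{i\in U}(1-\E_i)\Big)T_U\big((Z_{ij_il_i})_{i\in U}\big).
\]
Here $\E_i$ averages over the snapshot in position $i$. Two different terms are uncorrelated, because some shot occurs in only one of them, and that term averages to zero over this shot. The operators $1-\E_i$ are commuting orthogonal projections in $L^2$, so they do not increase the second moment. By \eqref{eq:range},
\[
\Var\hat\mu\le\sum_{U\neq\emptyset}\prod_{i\in U}\Big(\eta_i^2\sum_jN_{ij}\frac{w_{ij}^2}{N_{ij}^2}\Big)=\prod_i(1+\eta_i^2v_i)-1. \qedhere
\]
\end{proof}

\subsection{Weighted Shot Scheduler}

\begin{enumerate}
\item Variables: There is a real weight $w_{ij}$ for each $i\in C$ and $j\in H_i$. The weights determine real target numbers of shots $N^*_{ij}$.

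\item Constraints: We require $w_{ij}\ge0$, $\sum_jw_{ij}=1$ and $\sum_it_{ij}N^*_{ij}\le\tau_j$.

\item Objective function: There are two versions.

(a) If the numbers of shots $S_i$ are prescribed, we take $N^*_{ij}=S_iw_{ij}$ and solve
\begin{equation}\tag{P1}
\max_w\ \ln F(w)\qquad\text{subject to}\qquad\sum_iS_it_{ij}w_{ij}\le\tau_j\quad(j\in H).
\end{equation}

(b) If they are free, fix constants $c_i\ge1$ and put $\ell_j=\sum_ic_iw_{ij}\sqrt{t_{ij}}$. By the Cauchy--Schwarz inequality, the minimum of $\sum_ic_i^2w_{ij}^2/N^*_{ij}$ under the time limit of device $j$ is $\ell_j^2/\tau_j$. It is attained by the classical cost-weighted allocation
\[
N^*_{ij}=\frac{\tau_j\,c_iw_{ij}}{\ell_j\sqrt{t_{ij}}}.
\]
With this choice the time limits hold for all weights, and we solve
\begin{equation}\tag{P2}
\Phi_c^*=\min_w\Phi_c(w),\qquad \Phi_c(w)=B(w)+\sigma_c(w),\qquad \sigma_c(w)=\Big(\sum_j\frac{\ell_j^2}{\tau_j}\Big)^{1/2}.
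\end{equation}
We drop the subscript $c$ when all $c_i=1$. Note that $\Phi_c^*\le(\max_ic_i)\,\Phi^*$.

\item Rounding: In both versions we run $N_{ij}=\lceil(1-\alpha)N^*_{ij}\rceil$ shots and leave the weights unchanged.
\end{enumerate}

By \eqref{eq:alpha}, device $j$ is used for at most $(1-\alpha)\tau_j+\alpha\tau_j=\tau_j$, so no time limit is exceeded. Rounding does not affect $F$ or $B$. Since $N_{ij}\ge(1-\alpha)N^*_{ij}$,
\begin{equation}\label{eq:round}
\frac1{v_i}\ge(1-\alpha)S_i\quad\text{for (P1)},\qquad\qquad\sum_ic_i^2v_i\le2\sigma_c(w)^2\quad\text{for (P2)}.
\end{equation}

\textit{Note on running time.} Program (P1) maximizes a concave function over a polytope, and (P2) is a second-order cone program. Each has at most $nm$ variables. The Lipschitz constants of the objectives, and $1/\Phi_c^*$, are at most exponential in the length of the rational input. The ellipsoid method \cite{gls} therefore optimizes $F$ and $\Phi_c$ to relative accuracy $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. For (P2) we only need $\Phi_c(w)\le1.05\,\Phi_c^*$, and this slack also covers rounding the $\sqrt{t_{ij}}$ up to rationals. Evaluating Eq.~\eqref{eq:cut} is a separate cost which, as in \cite{notads}, can be exponential in $k$.

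\section{Analytical Results}\label{sec:results}

\subsection{Fidelity compared with the ILP scheduler}

\begin{theorem}\label{thm:fidelity}
Suppose that \eqref{eq:ilp} is feasible, and let $0<\epsilon<1$. In time polynomial in the input length and $\log(1/\epsilon)$, version (P1) finds a schedule within all time limits such that:
\begin{enumerate}
\item[(i)] the worst-case fidelity of $\bar p$ is at least $1-\epsilon$ times that of every solution of \eqref{eq:ilp};
\item[(ii)] subcircuit $i$ has at least $(1-\alpha)S_i$ effective shots.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bias}, the worst-case fidelity of any weights, integral or not, is exactly $F(w)$. Every solution of \eqref{eq:ilp} is feasible for (P1), which gives (i). Part (ii) is \eqref{eq:round}.
\end{proof}

If the objective of \cite{notads} is preferred, it can replace $-\ln F$. One then solves a linear program exactly, and its value is at most the ILP optimum.

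The gain can be large even in the case that \cite{notads} solves by matching. Take $n=m$ even, $t_{ij}=1$ and $S_i=\tau_j=S\ge2n$. Let half the devices have score $0$ and half have score $q>0$. Every ILP schedule has worst-case fidelity $(1-q)^{n/2}$, while uniform weights give $(1-q/2)^n$. The ratio is $\big(1+\frac{q^2}{4(1-q)}\big)^{n/2}$.

\subsection{Error with finitely many shots}

\begin{theorem}\label{thm:upper}
Let $w$ be the weights from (P2) with $c_i=\eta_i$. Output $\hat\mu$ if $\Phi_\eta(w)<1/2$, and $0$ otherwise. For every cut pattern, the error is at most
\[
\min\{1,2\Phi_\eta(w)\}\le2.1\,\eta_{\max}\min\{1,\Phi^*\}.
\]
\end{theorem}

\begin{proof}
The output $0$ has error at most $1$. In the other case, \eqref{eq:round} gives $\sum_i\eta_i^2v_i\le2\sigma_\eta^2\le1/2$. Lemma~\ref{lem:var} then gives $\Var\hat\mu\le e^{2\sigma_\eta^2}-1\le4\sigma_\eta^2$. With Lemma~\ref{lem:bias}, the mean squared error is at most $4B^2+4\sigma_\eta^2\le4\Phi_\eta(w)^2$. Finally, $\Phi_\eta(w)\le1.05\,\eta_{\max}\Phi^*$.
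\end{proof}

On one noiseless device with unit durations, $\Phi_\eta^*=\sum_i\eta_i/\sqrt\tau$. Thus $O\big((\sum_i\eta_i)^2/\epsilon^2\big)$ shots suffice for error $\epsilon$, for any pattern of wire cuts and any observable. For wire cuts, this removes the product over non-incident cuts from the bound used in \cite{nakamura,qstep}.

\subsection{A lower bound for every protocol}

Call a pattern \emph{rooted} if some subcircuit reaches all the others forward in time. Precisely, we can choose a root, and an incoming wire $e_i$ for every other subcircuit $i$, so that $e_i$ comes either from the root or from a subcircuit $h$ with $e_h$ earlier than $e_i$. Every connected pattern with two subcircuits is rooted. So is every chain obtained by cutting a staircase circuit. Adding wires keeps a pattern rooted.

\begin{theorem}\label{thm:lower}
For every rooted pattern and all $Q_{ij},t_{ij},\tau_j$, we have $R^*\ge0.42\min\{1,\Phi^*\}$. This holds even if the observable is fixed to be the parity of one bit from each subcircuit.
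\end{theorem}

The proof uses Le Cam's two-point method \cite{lecam} with the GHZ phase probe of quantum metrology \cite{glm}. That the dual of a linear estimation problem supplies the hardest pair of hypotheses is an idea from \cite{donoho}. Weighting samples by known corruption rates was analysed for classical mean estimation in \cite{chaudhuri}. Here the dual variables also price the time of each device, which lets the bound cover adaptive scheduling.

\begin{proof}
\emph{Step 1: the dual program.} Let $u$ range over the nonnegative vectors in $\mathbb R^H$ with $\sum_ju_j^2\le1$. Then
\[
\Phi(w)=\max_u\sum_{i,j}w_{ij}\Big(Q_{ij}+u_j\sqrt{t_{ij}/\tau_j}\Big).
\]
The sum is affine in each of $w$ and $u$, and both range over compact convex sets. By the minimax theorem there is a $u$ with
\[
\Phi^*=\sum_i\delta_i,\qquad\delta_i=\min_{j\in H_i}\Big(Q_{ij}+u_j\sqrt{t_{ij}/\tau_j}\Big).
\]
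Put $\Theta=\min\{1,\Phi^*\}$, $\theta_i=\delta_i\Theta/\Phi^*$ and $\varphi_{ij}=\max\{0,\theta_i-Q_{ij}\}$. Then $\sum_i\theta_i=\Theta$, and
\begin{equation}\label{eq:phi}
0\le\theta_i-\varphi_{ij}\le Q_{ij},\qquad\varphi_{ij}^2\le u_j^2\,t_{ij}/\tau_j .
\end{equation}

\emph{Step 2: two circuits.} Each subcircuit keeps one qubit. The root prepares its qubit in $\ket+$, and every other subcircuit $i$ keeps the qubit arriving on $e_i$. To emit one of the chosen wires, a subcircuit applies a CNOT from its kept qubit to a fresh $\ket0$ and sends the target. All other wires carry $\ket0$ and are discarded. Since the pattern is rooted, this respects the time order, and the kept qubits form a GHZ state.

Let $G(\theta)=\mathrm{diag}(1,e^{\mathrm i\theta})$. In the circuit with sign $\pm$, subcircuit $i$ finally applies $G(\pm\theta_i)$ to its qubit. The root measures $Y$ and the others measure $X$. If $g$ is the product of the outcomes, then $\mu_\pm=\pm\sin\Theta$.

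\emph{Step 3: noise that hides part of each angle.} Fix $(i,j)$ and drop the indices. By \eqref{eq:phi}, $0\le(1-Q)\sin(\theta-\varphi)\le Q$. So there is an angle $\chi$ with $Q\sin\chi=(1-Q)\sin(\theta-\varphi)$. Let $\Gamma$ be the same subcircuit with $G(\pm\theta)$ replaced by $G(\pm(\varphi-\chi))$. In the mixture \eqref{eq:noise}, the noisy phase gate fixes $\ket0\!\bra0$ and $\ket1\!\bra1$, and multiplies $\ket1\!\bra0$ by
\[
e^{\pm\mathrm i\varphi}\big[(1-Q)e^{\pm\mathrm i(\theta-\varphi)}+Qe^{\mp\mathrm i\chi}\big]
=e^{\pm\mathrm i\varphi}\big[(1-Q)\cos(\theta-\varphi)+Q\cos\chi\big].
\]
It therefore equals $G(\pm\varphi)$ followed by a dephasing channel that does not depend on the sign.

\emph{Step 4: the overlap of the transcripts.} For two distributions, call $\sum_o\sqrt{P_+(o)P_-(o)}$ their overlap. A shot of $(i,j)$ depends on the sign only through one use of $G(\pm\varphi_{ij})$. Purify the rest of the experiment. The inner product of the two final states has modulus $|\lambda+(1-\lambda)e^{2\mathrm i\varphi_{ij}}|\ge\cos\varphi_{ij}$, for some $\lambda\in[0,1]$. By the Cauchy--Schwarz inequality, the outcome distributions of any measurement then have overlap at least $\cos\varphi_{ij}\ge1-\varphi_{ij}^2/2$.

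Fix the random coins of the protocol, so that it becomes a finite decision tree. On every branch, \eqref{eq:phi} and the time limits give
\[
\sum_{\text{shots}}\varphi_{ij}^2\le\sum_j\frac{u_j^2}{\tau_j}\sum_{\text{shots on }j}t_{ij}\le1 .
\]
We claim that if $\sum\varphi_{ij}^2\le z\le1$ on every branch below a node, then the remaining transcripts have overlap at least $1-z/2$. This is clear at a leaf. If the next shot has angle $\varphi$, induction gives overlap at least
\[
\Big(1-\frac{\varphi^2}2\Big)\Big(1-\frac{z-\varphi^2}2\Big)\ge1-\frac z2 .
\]
Hence the distributions $P_\pm$ of the whole transcript have overlap at least $1/2$.

\emph{Step 5: the error.} Let $a=\sin\Theta$. Minimizing over the value of $\hat\mu$ for each transcript, and then applying the Cauchy--Schwarz inequality, gives
\[
\frac12\sum\big[P_+(\hat\mu-a)^2+P_-(\hat\mu+a)^2\big]\ge2a^2\sum\frac{P_+P_-}{P_++P_-}\ge a^2\Big(\sum\sqrt{P_+P_-}\Big)^2\ge\frac{a^2}4 .
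\]
This survives averaging over the coins. So for one of the two signs, the root mean squared error is at least $\frac12\sin\Theta\ge\frac12\Theta\sin1\ge0.42\,\Theta$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our main result.

\begin{corollary}\label{cor:main}
For every rooted pattern, \emph{WeSS} finds in polynomial time a schedule that respects all time limits and has error at most $5\,\eta_{\max}R^*$. If each subcircuit meets a bounded number of cuts, $R^*$ is within constant factors of $\min\{1,\Phi^*\}$.
\end{corollary}

Some condition on the pattern is necessary. Take $n$ subcircuits with no wires between them, and one noiseless device with time for $nS$ shots of unit duration. Direct sampling has error at most $1/\sqrt S$, whereas $\Phi^*=\sqrt{n/S}$.

\section{A constant-factor solution for a restricted scenario}\label{sec:tree}

The factor $\eta_{\max}$ is exponential in the number of wires at a subcircuit. We now remove its dependence on the branching, under two restrictions.
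\begin{enumerate}
\item[(i)] The pattern is a tree. Each subcircuit other than the root receives all its incoming wires from its parent, before it emits any.
\item[(ii)] The observable is a product $g(x)=\prod_ig_i(x_i)$ with $|g_i|\le1$.
\end{enumerate}
This is the setting of \cite{harada}. In this section, errors and $R^*$ refer to product observables. Trees are rooted and parity is a product, so Theorem~\ref{thm:lower} still applies.

Let $d_i=2^{a_i}$, so that $d_i=1$ at the root, and let $d=\max_id_i\ge2$. Put $\xi_i=d_i(d_i+1)$ and $\kappa_i=d_i\xi_i$. As in \cite{harada}, the wires of one tree edge may be prepared and measured jointly. For $d=2$ this needs only single-qubit gates.

\subsection{Reconstruction from the leaves}

Let $\psi$ be a random pure state from a $2$-design in dimension $d_i$, such as a uniformly random stabilizer state, and let $D_\psi=d_i((d_i+1)\psi-I)$. The $2$-design identity $\E[\tr(M\psi)\psi]=(M+I\tr M)/\xi_i$ and the equation $D_\psi^2=d_i^2((d_i^2-1)\psi+I)$ give, for Hermitian $M$,
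\begin{equation}\label{eq:design}
\begin{gathered}
\E[\tr(M\psi)D_\psi]=M,\qquad \E D_\psi^2=(\kappa_i-d_i)I\preceq\kappa_iI,\\
\E\big(\tr(MD_\psi)\big)^2=\xi_i\tr M^2-d_i(\tr M)^2\le\xi_i\tr M^2 .
\end{gathered}
\end{equation}

We process children before their parents, and compute a Hermitian $d_i\times d_i$ matrix $\hat M_i$ for each subcircuit. In a shot of $i$, prepare a fresh $\psi$ and measure the observable $\hat M_h$ on the wires leading to each child $h$. Let $y$ be $g_i(x_i)$ times the measured eigenvalues. Set
\[
\hat M_i=\sum_j\frac{w_{ij}}{N_{ij}}\sum_{\text{shots of $i$ on $j$}}y\,D_\psi .
\]
At the root this is a number, which is our estimate $\hat\mu$. The classical work is polynomial in $n$, $d$ and the number of shots. A parent has to wait for its children, so here $\tau_j$ limits the time used on device $j$, as in \eqref{eq:ilp}, and is not a deadline.

Learning such matrices from the leaves with $2$-design probes is the idea of Harada et al.\ \cite{harada}. They make each matrix accurate to $O(\epsilon/K)$ in operator norm and add the errors. We show that, for the estimator above, the errors are uncorrelated, so that their squares add.

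\begin{lemma}\label{lem:tree}
We have $\E\hat\mu=\bar\mu$ and $\Var\hat\mu\le\big(\sum_i\xi_iv_i\big)\exp\big(\sum_i\kappa_iv_i\big)$.
\end{lemma}

\begin{proof}
Let $O_i=\bigotimes_h\hat M_h$, over the children $h$ of $i$, with $O_i=1$ at a leaf. Define
\[
\mathcal L_i(O)=\sum_xg_i(x)\,(\bar\Lambda_i^x)^\dagger(O),\qquad \Delta_i=\hat M_i-\mathcal L_i(O_i).
\]
By \eqref{eq:design}, $\Delta_i$ has mean zero given the data of all subcircuits other than $i$ and its ancestors. Disjoint subtrees have independent data. Let $\beta_i=\prod_h(1+\kappa_hv_h)$, where $h$ runs over the proper descendants of $i$.

\emph{Step 1: second moments.} We show by induction from the leaves that, for all Hermitian $M$,
\begin{equation}\label{eq:moments}
\E\hat M_i^2\preceq\beta_i(1+\kappa_iv_i)I,\qquad\E\big(\tr(M\Delta_i)\big)^2\le\beta_i\xi_iv_i\tr M^2 .
\end{equation}
The children are independent, so the induction hypothesis gives $\E O_i^2\preceq\beta_iI$. In a shot on device $j$ we have $\E[y^2\mid\psi,O_i]\le\tr[O_i^2\sum_x\Lambda_{ij}^x(\psi)]$. Since $\psi$ is independent of $O_i$, it follows that $\E[y^2\mid\psi]\le\beta_i$.

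Given $O_i$, the shots are independent, and centring a Hermitian random matrix can only lower its second moment. Hence \eqref{eq:design} gives the second inequality of \eqref{eq:moments}, and also $\E\Delta_i^2\preceq\beta_i\kappa_iv_iI$.

The Kadison--Schwarz inequality states that $\Psi(O)^2\preceq\Psi(O^2)$ for a unital completely positive map $\Psi$ and Hermitian $O$. Applied to the adjoint of the instrument $\bar\Lambda_i$, it gives $\mathcal L_i(O_i)^2\preceq\sum_x(\bar\Lambda_i^x)^\dagger(O_i^2)$. So $\E\,\mathcal L_i(O_i)^2\preceq\beta_iI$. The cross terms between $\mathcal L_i(O_i)$ and $\Delta_i$ have mean zero, and the first inequality follows.

\emph{Step 2: expansion.} Substitute $\hat M_i=\Delta_i+\mathcal L_i(\bigotimes_h\hat M_h)$ repeatedly, starting at the root. This gives
\begin{equation}\label{eq:antichain}
\hat\mu=\sum_U\tr\Big[W_U\bigotimes_{i\in U}\Delta_i\Big].
\end{equation}
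Here $U$ runs over the antichains, that is, the sets in which no member is a proper ancestor of another. The term $U=\emptyset$ is $\bar\mu$.

The Hermitian operators $W_U$ are not random. Indeed, remove the subtrees rooted at $U$ from the circuit formed by the $\bar\Lambda_i$. Then $\tr(W_UO)$ is the expectation of $O$ on the open wires times the remaining $g_i$. Thus $|\tr(W_UO)|\le\|O\|$ for Hermitian $O$, and so $\tr W_U^2\le\|W_U\|_1^2\le1$.

\emph{Step 3: orthogonality.} Let $U\ne U'$ be antichains, and let $i$ be an element of their symmetric difference that is closest to the root. Say $i\in U$. No proper ancestor of $i$ lies in $U$, because $U$ is an antichain. None lies in $U'\setminus U$, by the choice of $i$. In the product of the two terms, therefore, every factor other than $\Delta_i$ is fixed by the data outside $i$ and its ancestors. The product is linear in $\Delta_i$, so it has mean zero. The same argument shows that each term with $U\ne\emptyset$ has mean zero, which gives $\E\hat\mu=\bar\mu$.

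\emph{Step 4: summation.} For an antichain $U$, the $\Delta_i$ with $i\in U$ are independent. View them as real vectors with the Hilbert--Schmidt inner product. By \eqref{eq:moments}, their covariance matrices have norm at most $\beta_i\xi_iv_i$. The covariance of their tensor product is the tensor product of these matrices. Since $\tr W_U^2\le1$, Eq.~\eqref{eq:antichain} gives
\[
\Var\hat\mu\le\sum_{U\ne\emptyset}\ \prod_{i\in U}\beta_i\xi_iv_i .
\]
Expand the products $\beta_i$. Each nonempty set $V\subseteq C$ arises exactly once, with $U$ the set of its topmost elements. It contributes $\prod_{i\in U}\xi_iv_i\prod_{h\in V\setminus U}\kappa_hv_h$. Keep one factor $\xi_iv_i$ and use $\xi_h\le\kappa_h$ in the others. The total is then at most $\sum_i\xi_iv_i\prod_{h\ne i}(1+\kappa_hv_h)$, which proves the lemma.
\end{proof}

\subsection{Optimality of the schedule}

\begin{theorem}\label{thm:tree}
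Let $\gamma=d\sqrt{3(d+1)}$, and let $w$ be the weights from (P2) with all $c_i=1$. Output the tree estimate $\hat\mu$ if $\Phi(w)<1/\gamma$, and $0$ otherwise. The error is at most $\min\{1,\gamma\Phi(w)\}\le2.5\,\gamma R^*$. For single-wire cuts it is at most $15R^*$.
\end{theorem}

\begin{proof}
The output $0$ has error at most $1$, so let $\Phi(w)<1/\gamma$. Put $\xi=d(d+1)$, so that $\gamma^2=3d\xi$. By \eqref{eq:round}, $\sum_iv_i\le2\sigma^2$, and hence $\sum_i\kappa_iv_i\le2d\xi/\gamma^2=2/3$. Lemma~\ref{lem:tree} gives
\[
\Var\hat\mu\le2e^{2/3}\xi\sigma^2\le4\xi\sigma^2\le\gamma^2\sigma^2 .
\]
The bias is at most $2B\le\gamma B$, so the error is at most $\gamma\Phi(w)$. By Theorem~\ref{thm:lower},
\[
\min\{1,\gamma\Phi(w)\}\le1.05\,\gamma\min\{1,\Phi^*\}\le2.5\,\gamma R^* .
\]
For $d=2$ we have $\gamma=6$.
\end{proof}

No such ratio holds for the ILP. Take two subcircuits joined by one wire, and two devices with scores $0$ and $q$. Let $t_{ij}=1$ and $S_i=\tau_j=S\ge4$. The ILP must place one subcircuit on the noisy device, and the example in Lemma~\ref{lem:bias} then has parity bias $2q$ for every $S$. But $\Phi^*\le2/\sqrt S$, so the error of \emph{WeSS} is at most $13/\sqrt S$.

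\begin{corollary}\label{cor:shots}
Consider a noiseless tree with $K$ edges of dimension at most $d$, and a product observable. Then $O(d^2K^2/\epsilon^2+d^3K^2)$ shots suffice for error $\epsilon$. For every such tree and $\epsilon<0.42$, every protocol with error at most $\epsilon$ needs at least $0.17\,(K+1)^2/\epsilon^2$ shots.
\end{corollary}

\begin{proof}
Here $n=K+1$. Give each subcircuit $\lceil nd(d+1)\max\{3/\epsilon^2,d\}\rceil$ shots. Then $\sum_i\xi_iv_i\le\epsilon^2/3$ and $\sum_i\kappa_iv_i\le1$, so Lemma~\ref{lem:tree} gives $\Var\hat\mu\le\epsilon^2$. For the lower bound, apply Theorem~\ref{thm:lower}, whose proof does not use \eqref{eq:alpha}, to one noiseless device with time for $N$ shots of unit duration. There $\Phi^*=n/\sqrt N$.
\end{proof}

The bound $\tilde O(d^3K^3/\epsilon^2)$ of \cite{harada} is stated for additive error $\epsilon$ with high probability, and both parts of Corollary~\ref{cor:shots} carry over to that form. For the upper bound, use Chebyshev's inequality and take the median of $O(\log(1/\delta))$ runs to reach failure probability $\delta$. For the lower bound, overlap at least $1/2$ implies total variation distance at most $\sqrt3/2<0.9$. So no protocol identifies the sign with probability $0.95$ on both circuits of Theorem~\ref{thm:lower}. Additive error $\epsilon$ with that probability therefore requires $\sin\Theta\le\epsilon$, and hence $N=\Omega(K^2/\epsilon^2)$.

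\section{Concluding Remarks}\label{sec:conclusion}

Giving all instances of a subcircuit the same mixture of devices turns noise and time aware scheduling into a convex problem. The resulting scheduler runs in polynomial time and, to any desired accuracy, matches or exceeds the worst-case fidelity of the ILP. For rooted patterns with boundedly many cuts at each subcircuit, and for product observables on trees of bounded cut dimension, the single number $\Phi^*$ determines the best attainable error up to a constant.

These guarantees are worst-case statements in the model \eqref{eq:noise}, which excludes coherent errors and drift. The lower bound treats subcircuits as black boxes. It does not restrict classical simulation, or error mitigation that alters gates or uses a detailed noise model. It remains open whether the factor $\eta_{\max}$ can be removed for general patterns, and what replaces $\Phi^*$ when the pattern is not rooted. The gain on benchmark circuits and real devices has yet to be measured.

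\end{document}
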